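\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\IN}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ht}{ht}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}

\title[Square-free degenerations preserve connectedness]{An elementary proof that square-free Gr\"obner degenerations preserve connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alan\'is-L\'opez, N\'u\~nez-Betancourt and Ram\'irez-Moreno proved that the connectedness graphs of an equidimensional ideal and of a square-free initial ideal of it have the same number of components. Their proof rests on Grothendieck's connectedness theorem. We give a short proof that uses no connectedness theorem, no completion and no homological algebra. Its main step combines the cancellation of leading terms with Hilbert's basis theorem.
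\end{abstract}

\maketitle

\section{The theorem}

Let $S=K[x_1,\dots,x_n]$, where $K$ is any field. Let $W$ be a closed subset of $\Spec S$ that is equidimensional of dimension $d$. For $0\le t\le d$, the vertices of the graph $\Gamma_t(W)$ are the irreducible components of $W$. Two of them are adjacent if their intersection has dimension at least $d-t$, that is, if their primes satisfy $\Ht(\p+\q)\le t$ in the coordinate ring of $W$. We write $\#\Gamma_t(W)$ for the number of connected components of this graph. The \emph{connectedness dimension} $c(W)$ is the least dimension of a closed set $Z\subseteq W$ such that $W\setminus Z$ is disconnected. The empty set counts as disconnected and has dimension $-1$.

\begin{theorem}[{\cite{ANR}}]\label{main}
Let $I\subseteq S$ be an equidimensional ideal, not necessarily homogeneous, with $d=\dim S/I\ge1$. Let $<$ be a monomial order such that $\IN_<(I)$ is square-free. Put $X=V(I)$ and $X_0=V(\IN_<(I))$. Then $X_0$ is equidimensional of dimension $d$, and:
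\begin{itemize}
\item[(a)] $\#\Gamma_t(X)=\#\Gamma_t(X_0)$ for $1\le t\le d$.
\item[(b)] $c(X)=c(X_0)$, unless $X$ is irreducible and $X_0$ is not. In that case $c(X)=d$ and $c(X_0)=d-1$.
\end{itemize}
\end{theorem}

This is the main theorem of \cite{ANR}. The statement there leaves the condition $t\ge1$ implicit and omits the exception in (b). Both are necessary. For $I=(x_1x_2-x_3^2)$ with $\IN_<(I)=(x_1x_2)$, we have $\#\Gamma_0(X)=1$ and $c(X)=2$, whereas $\#\Gamma_0(X_0)=2$ and $c(X_0)=1$.

\subsection*{Previous work}
Kalkbrener and Sturmfels \cite{KS} proved that, over an algebraically closed field, an initial ideal of a prime ideal is connected in codimension one. They used the Fulton--Hansen connectedness theorem. Varbaro \cite{Va}, following Huneke and Taylor, proved $c(X_0)\ge\min\{c(X),d-1\}$ over any field, using local cohomology and a form of Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}. These two results do not assume square-freeness. For a homogeneous ideal with a square-free initial ideal, Nadi and Varbaro \cite[Proposition 2.11]{NV} showed that $\Gamma_1(X)$ is connected if and only if $\Gamma_1(X_0)$ is. They used the work of Conca and Varbaro \cite{CV} and Lyubeznik numbers.

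The proof of Theorem~\ref{main} in \cite{ANR} homogenizes $I$, completes, and compares a complete local ring with a hypersurface section. One inequality in (a) comes from a Tor computation. The harder one, $\#\Gamma_t(X_0)\le\#\Gamma_t(X)$, comes from \cite[Proposition 3.2]{NSW}, which rests on Grothendieck's theorem and on \cite[Proposition 2.2]{Zh}. I know of no earlier proof that avoids a connectedness theorem of this depth.

\subsection*{What is new}
The contribution is the proof, and in particular the proof of Proposition~\ref{lift}. For each connected component of $\Gamma_t(X_0)$, it writes down an ideal of $S$ whose zero set degenerates to that part of $X_0$. This gives the harder inequality directly. The only outside facts used for Theorem~\ref{main} are Hilbert's basis theorem, the dimension theory of affine algebras, and the representation of an initial ideal by a weight vector.

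Section~\ref{forms} is known material, proved here for completeness. The appendix, which is not needed for Theorem~\ref{main}, shows that the same method proves the local theorem of \cite{ANR}, even for rings that do not contain a field.

\section{Initial forms}\label{forms}

Grade $S$ by integer weights $\deg x_i=w_i\ge0$. Write $[f]_k$ for the component of $f$ of degree $k$. Let $\IN f$ be the nonzero component of highest degree, and put $\deg0=-\infty$. Let $S_{\le k}$ and $S_{<k}$ be the spaces of polynomials of degree $\le k$ and $<k$. For an ideal $J$, let $\IN J$ be the ideal generated by the forms $\IN f$ with $0\ne f\in J$.

By \cite[Proposition 1.11]{St}, the weights can be chosen so that $\IN I=\IN_<(I)$. We fix such weights and make no further use of the order. We need three standard facts.

\smallskip
\noindent\textbf{(F1)} Every nonzero homogeneous element of $\IN J$ equals $\IN f$ for some $f\in J$. By induction on degree, $J\subseteq J'$ and $\IN J'\subseteq\IN J$ together imply $J=J'$.

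\smallskip
\noindent\textbf{(F2)} For $Y=V(J)$, put $Y_0=V(\IN J)$. Since $\IN(fg)=\IN f\cdot\IN g$, this set depends only on $Y$. Moreover $(Y\cup Z)_0=Y_0\cup Z_0$, because
$\IN J\cdot\IN J'\subseteq\IN(J\cap J')\subseteq\IN J\cap\IN J'$.

\smallskip
\noindent\textbf{(F3)} We have $\dim Y_0=\dim Y$, and $Y_0$ is equidimensional if $Y$ is. By (F2) it suffices to check this for $Y=V(\p)$ with $\p$ prime. The subalgebra $A=K[z,\bar x_1z^{w_1},\dots,\bar x_nz^{w_n}]$ of $(S/\p)[z]$ is an affine domain of dimension $\dim Y+1$, and $A/zA\cong S/\IN\p$. Now apply Krull's principal ideal theorem.

\smallskip
The next lemma gives the easier inequality. It is essentially due to Knutson \cite[Lemma 6 and Corollary 2]{Kn}.

\begin{lemma}\label{sum}
If $X=Y\cup Z$ with $Y$ and $Z$ closed, then $(Y\cap Z)_0=Y_0\cap Z_0$.
\end{lemma}

\begin{proof}
Let $J,J'\supseteq I$ be the ideals of $Y$ and $Z$. Since $\IN I$ is radical, (F2) gives $\IN J\cap\IN J'\subseteq\IN I$. Write a nonzero $h\in J+J'$ as $f+g$, with $f\in J$, $g\in J'$ and $k=\max\{\deg f,\deg g\}$ minimal. If $[h]_k=0$, then $[f]_k=-[g]_k$ lies in $\IN J\cap\IN J'$, so it equals $\IN q$ for some $q\in I$. Then $h=(f-q)+(g+q)$ contradicts minimality. Hence $\IN h=[f]_k+[g]_k$, and so $\IN(J+J')=\IN J+\IN J'$.
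\end{proof}

\section{Lifting a part of $X_0$}

For $G\subseteq\{1,\dots,n\}$, put
\[
x_G=\prod_{i\in G}x_i,\qquad P_G=(x_j: j\notin G),\qquad T_G=S[x_G^{-1}].
\]
The grading of $S$ extends to a $\ZZ$-grading of $T_G$. The minimal primes of $\IN I$ have the form $P_F$, and we call these sets $F$ \emph{facets}. Square-freeness gives
\[
\IN I=\bigcap_{F\text{ a facet}}P_F .
\]
For $g\in T_G$ and $F\supseteq G$, let $g|_F$ be the Laurent polynomial obtained from $g$ by setting $x_j=0$ for all $j\notin F$. We first record when a leading form can be cancelled in $T_G$.

\begin{lemma}\label{lower}
Let $g\in T_G$ have degree at most $k$. Then $g$ is congruent modulo $IT_G$ to an element of degree less than $k$ if and only if $[g]_k|_F=0$ for every facet $F\supseteq G$.
\end{lemma}

\begin{proof}
Suppose that $g-g'\in IT_G$ and $\deg g'<k$. For large $N$ we have $x_G^N(g-g')\in I$, and therefore $x_G^N[g]_k\in\IN I$. Hence $[g]_k|_F=0$ for every facet $F\supseteq G$.

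Conversely, assume this vanishing and $[g]_k\neq0$. For large $N$, the polynomial $x_G^N[g]_k$ lies in $P_F$ for every facet $F$: by assumption if $F\supseteq G$, and because $x_G\in P_F$ otherwise. So it equals $\IN q$ for some $q\in I$, and $g-q/x_G^N$ has degree less than $k$.
\end{proof}

\begin{proposition}\label{lift}
Let $C$ be a nonempty set of facets. Call a set $G$ \emph{inner} if every facet containing $G$ belongs to $C$. Suppose that $F\setminus\{i\}$ is inner whenever $i\in F\in C$. Then there is an ideal $J\supseteq I$ with
\[
\sqrt{\IN J}=\bigcap_{F\in C}P_F .
\]
\end{proposition}

\begin{proof}
For $k\in\ZZ$, let $L_k$ be the set of $f\in S$ such that, for every inner $G$,
\[
f\equiv f^G \pmod{IT_G}\qquad\text{for some $f^G\in T_G$ of degree at most $k$.}
\]
These sets are vector spaces, and
\[
L_{k-1}\subseteq L_k,\qquad I+S_{\le k}\subseteq L_k,\qquad L_kL_l\subseteq L_{k+l}.
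\]
Hence $J=\bigcap_kL_k$ is an ideal containing $I$, and $M=\bigoplus_kL_k/L_{k-1}$ is a graded $S$-module.

\smallskip
\emph{Step 1: $M$ embeds in $\bigoplus_{F\in C}S/P_F$.}
For $f\in L_k$ and $F\in C$, put
\[
\sigma_F(f)=[f^G]_k|_F ,
\]
where $G$ is any inner subset of $F$, for instance $F$ itself. This does not depend on $G$ or on $f^G$: two choices of $f^G$ differ by an element of $IT_F$, to which we apply Lemma~\ref{lower} in $T_F$. The choice $G=F\setminus\{i\}$ shows that $\sigma_F(f)$ contains no negative power of $x_i$. This holds for every $i\in F$, so
\[
\sigma_F(f)\in K[x_i:i\in F]=S/P_F .
\]
By Lemma~\ref{lower}, applied to each inner $G$, we have $f\in L_{k-1}$ if and only if $\sigma_F(f)=0$ for all $F\in C$. Thus the maps $\sigma_F$ define an injective, degree-preserving, $S$-linear map $M\to\bigoplus_{F\in C}S/P_F$.

\smallskip
\emph{Step 2: there is $r\ge1$ such that $L_k\subseteq J+S_{<k+r}$ for all $k$.}
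By Step~1, $M$ vanishes in negative degrees, so $L_k=J$ for $k<0$. By Step~1 and Hilbert's basis theorem, $M$ is generated by the classes of finitely many elements $p_j\in L_{k_j}$. Choose $r\ge1$ with $\deg p_j<k_j+r$ for all $j$. Then
\[
L_k\subseteq L_{k-1}+\sum_jS_{\le k-k_j}\,p_j\subseteq L_{k-1}+S_{<k+r},
\]
and the claim follows by induction on $k$.

\smallskip
\emph{Step 3: conclusion.}
Let $0\ne f\in S$ have degree $e$. Taking $f^G=f$ in Step~1 shows that
\[
f\in L_{e-1}\iff\IN f\in\bigcap_{F\in C}P_F .
\]
Applied to $f\in J$, this gives $\IN J\subseteq\bigcap_{F\in C}P_F$. Conversely, let $u\in\bigcap_{F\in C}P_F$ be a monomial of degree $e$. Then $u\in L_{e-1}$, so Step~2 gives
\[
u^r\in L_{re-r}\subseteq J+S_{<re}.
\]
Since $u^r$ has degree $re$, it is the initial form of an element of $J$.
\end{proof}

Step 1 uses the simplest case of Hartogs' principle: a Laurent polynomial with no pole along any coordinate hyperplane is a polynomial. Passing from the finiteness of functions defined outside codimension two to the existence of algebraic equations is a theme of Grothendieck's Lefschetz theory \cite{SGA2}. No result of that theory is used above.

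\section{Proof of Theorem \ref{main}}\label{proofmain}

By (F3), $X_0$ is equidimensional of dimension $d$. Let $W$ be equidimensional of dimension $d$, and let $0\le t\le d$. A \emph{$t$-splitting} of $W$ is a cover $W=Y^1\cup\dots\cup Y^s$ by closed sets of dimension $d$ such that $\dim(Y^a\cap Y^b)<d-t$ for $a\ne b$.

The connected components of $\Gamma_t(W)$ give a $t$-splitting. Conversely, in any $t$-splitting, each irreducible component of $W$ lies in exactly one piece, adjacent components lie in the same piece, and each piece contains a component. So $\#\Gamma_t(W)$ is the largest number of pieces in a $t$-splitting.

\smallskip
\emph{Proof that $\#\Gamma_t(X)\le\#\Gamma_t(X_0)$ for $t\ge0$.}
Let $Y^1,\dots,Y^s$ be a $t$-splitting of $X$. By (F2) and (F3), the sets $Y^a_0$ cover $X_0$ and have dimension $d$. Fix $a$ and put $Z=\bigcup_{b\ne a}Y^b$. For $b\neq a$, Lemma~\ref{sum} and (F3) give
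\[
\dim(Y^a_0\cap Y^b_0)\le\dim(Y^a_0\cap Z_0)=\dim(Y^a\cap Z)<d-t .
\]
So the sets $Y^a_0$ form a $t$-splitting of $X_0$.

\smallskip
\emph{Proof that $\#\Gamma_t(X_0)\le\#\Gamma_t(X)$ for $t\ge1$.}
Let $C_1,\dots,C_s$ be the connected components of $\Gamma_t(X_0)$, viewed as sets of facets. Each facet has $d$ elements, and distinct facets $F,F'$ are adjacent when $|F\cap F'|\ge d-t$. As $t\ge1$, every $C_a$ satisfies the hypothesis of Proposition~\ref{lift}. Let $J_a\supseteq I$ be the resulting ideal, and put $Y^a=V(J_a)$. Then $Y^a_0=\bigcup_{F\in C_a}V(P_F)$.

We have $\IN(\bigcap_aJ_a)\subseteq\bigcap_FP_F=\IN I$. Hence $\bigcap_aJ_a=I$ by (F1), and the sets $Y^a$ cover $X$. By (F3) they have dimension $d$, and for $a\ne b$,
\[
\dim(Y^a\cap Y^b)=\dim(Y^a\cap Y^b)_0\le\dim(Y^a_0\cap Y^b_0)<d-t .
\]
So they form a $t$-splitting of $X$. This proves (a).

\smallskip
\emph{Proof of \textup{(b)}.}
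For $0\le t\le d$, we have $c(W)\ge d-t$ if and only if $\Gamma_t(W)$ is connected \cite[Proposition 1.1]{Ha}. Indeed, if the graph is disconnected, then $W$ has a $t$-splitting with two pieces, and removing their intersection disconnects $W$. If the graph is connected and we remove a closed set of dimension less than $d-t$, then each component stays nonempty and irreducible, and adjacent components still meet.

Therefore (a) gives $\min\{c(X),d-1\}=\min\{c(X_0),d-1\}$. Moreover, $c(W)=d$ exactly when $W$ is irreducible. The first inequality above, with $t=0$, shows that $X$ is irreducible if $X_0$ is. This proves (b).\qed

\appendix
\section{The local theorem}

In \cite{ANR}, Theorem~\ref{main} is deduced from the following result, stated there for rings containing a field and for $t\le d-2$. The statement about $c$ again needs an exception. The graphs, splittings and connectedness dimension are defined as before.

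\begin{theorem}
Let $(R,\m)$ be an equidimensional complete Noetherian local ring of dimension $d\ge2$. Let $x\in\m$ be a nonzerodivisor such that $(x)$ is radical. Put $X=\Spec R$ and $X_0=V(x)$. Then $\#\Gamma_t(X)=\#\Gamma_t(X_0)$ for $1\le t\le d-1$. Moreover $c(X)=c(X_0)+1$, unless $X$ is irreducible and $X_0$ is not.
\end{theorem}

We use two classical facts about complete Noetherian local rings. By Cohen's structure theory, they are catenary, and those that are domains are module-finite over a regular local subring \cite[Theorem 29.4]{Ma}. By Chevalley's lemma \cite{Ch}, a decreasing sequence of ideals with zero intersection eventually lies in any given power of the maximal ideal.

\begin{proof}
For closed $Y\subseteq X$, put $Y_0=Y\cap V(x)$. By the principal ideal theorem and catenarity, $\dim Y_0\ge\dim Y-1$, and $X_0$ is equidimensional of dimension $d-1$.

\smallskip
\emph{Restricting a splitting.}
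Partition the minimal primes of $R$ into two nonempty sets, with intersections $J$ and $J'$. Suppose that $xh=f+g$ with $f\in J$ and $g\in J'$. Then $f^2=xhf-fg$ and $fg$ is nilpotent, so $f\in\sqrt{(x)}=(x)$. Hence also $g\in(x)$. As $x$ lies in no minimal prime, $h=f/x+g/x\in J+J'$. Thus $x$ is a nonzerodivisor on $R/(J+J')$, as observed in \cite{ANR}, and $\dim V(J+J')_0=\dim V(J+J')-1$. So the $t$-splitting given by the components of $\Gamma_t(X)$ restricts to a $t$-splitting of $X_0$. This also holds for $t=0$.

\smallskip
\emph{Lifting a splitting.}
Let $t\ge1$, and let $C$ be a connected component of $\Gamma_t(X_0)$, viewed as a set of minimal primes $Q$ of $(x)$. Each $R_Q$ is a discrete valuation ring with uniformizer $x$. For $k\ge0$, put
\[
L_k=\{f\in R: f\in x^kR_Q\text{ for all }Q\in C\},\qquad J_C=\bigcap_kL_k .
\]
For $f\in L_k$ and $Q\in C$, let $\sigma_Q(f)\in\Frac(R/Q)$ be the residue of $f/x^k$.

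Let $P\supset Q$ be a prime with $\Ht(P/Q)=1$. Every minimal prime of $(x)$ contained in $P$ belongs to $C$. Also $R/(x^k)$ has no embedded primes, since it is filtered by copies of $R/(x)$. Hence $f\in x^kR_P$. Writing $D=R/Q$, we conclude that $\sigma_Q(f)$ lies in $D'=\bigcap_{\Ht\p=1}D_\p$.

The $D$-module $D'$ is finitely generated. To see this, let $D$ be finite over a regular local ring $A$, and choose a basis of $\Frac D$ over $\Frac A$ whose $A$-span $E$ contains $D$. For $y\in D'$, the ideal $(D:_Dy)$ is the unit ideal or has height at least two. The same then holds for its contraction to $A$, which multiplies the coordinates of $y$ into $A$. As $A$ is normal, $y\in E$.

The maps $\sigma_Q$ therefore identify $L_k/L_{k+1}$ with a submodule $M_k$ of the Noetherian $R$-module $\bigoplus_{Q\in C}(R/Q)'$. Multiplication by $x$ shows that $M_k\subseteq M_{k+1}$. So there is $r\geq1$ with $L_k=xL_{k-1}+L_{k+1}$ for all $k\ge r$. Hence $L_r\subseteq(x)+L_k$ for all $k$. Chevalley's lemma in $R/J_C$ and Krull's intersection theorem give
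\[
L_1^{\,r}\subseteq L_r\subseteq\bigcap_N\bigl((x)+J_C+\m^N\bigr)=(x)+J_C\subseteq L_1=\bigcap_{Q\in C}Q .
\]
Thus $V(J_C)_0=\bigcup_{Q\in C}V(Q)$.

Each $V(J_C)$ has dimension $d$, since $J_C$ is the intersection of the minimal primes $\ker(R\to R_Q)$ for $Q\in C$. These sets cover $X$, since $\bigcap_CJ_C=\bigcap_k(x^k)=0$. If $Y$ is the intersection of two of them, then $\dim Y\le\dim Y_0+1<d-t$. So they form a $t$-splitting of $X$, and $\#\Gamma_t(X)=\#\Gamma_t(X_0)$. Since $c(X_0)\ge0$, the statement about $c$ follows as in Section~\ref{proofmain}.
\end{proof}

\end{document}
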